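\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\f}[1]{\mathbf{#1}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\wt}{\widetilde}
\newcommand{\msc}{m_{\mathrm{sc}}}
\newcommand{\ssc}{s_{\mathrm{sc}}}
\newcommand{\Psc}{\Psi_{\mathrm{sc}}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

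\begin{document}

\title{A short proof of the local semicircle law for Erd\H{o}s--R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the local semicircle law of Erd\H{o}s, Knowles, Yau and Yin for sparse random matrices, a class that contains the adjacency matrices of Erd\H{o}s--R\'enyi graphs. We obtain the averaged and the entrywise law, in the bulk and at the edges, with the original error bounds, probability bounds and range of sparseness. The averaging of fluctuations is proved by resampling a single row, and the stability of the self-consistent equation is used only once. The mean of the matrix is restored at the end by a rank-one formula, with no information about the largest eigenvalue. As a by-product, the entrywise law holds for a mean of any size.
\end{abstract}

\maketitle

\section{Introduction}

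Wigner's semicircle law \cite{W} counts the eigenvalues of a large random symmetric matrix in intervals of fixed length. Its local version counts them in intervals only slightly longer than the eigenvalue spacing, and is the usual first step towards universality. For Wigner matrices it goes back to Erd\H{o}s, Schlein and Yau \cite{ESY}, and the optimal error bound up to the spectral edges was found in \cite{EYY}. Erd\H{o}s, Knowles, Yau and Yin \cite{EKYY} extended it to sparse matrices
\[
A = H + f\,\f e\f e^T, \qquad \f e := N^{-1/2}(1,\dots,1)^T,
\]
such as the rescaled adjacency matrix of an Erd\H{o}s--R\'enyi graph. Here two difficulties appear: the moments of the entries of the centred matrix $H$ decay slowly, and the mean $f\,\f e\f e^T$ is large.

The purpose of this paper is to give a simple proof of this result, Theorems 2.8 and 2.9 of \cite{EKYY}. The original proof begins with a weak local law for $H$. It then proves a fluctuation averaging lemma, by an abstract decoupling theorem and a graded expansion in minors of growing order, and applies that lemma about $\log\log N$ times. To pass from $H$ to $A$ it uses a bound on $\|H\|$, an analysis of the top eigenvalue and eigenvector, and a second bootstrap. We need none of these ingredients. We never remove more than one row of $H$, and the only nonelementary result that we quote is Rosenthal's inequality for martingales.

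Let $G := (H-z)^{-1}$, $m := N^{-1}\tr G$ and $P := 1+zm+m^2$. The proof has three steps.
\begin{enumerate}
\item The entries of $G$ are bounded and close to those of the scalar matrix $m$. For bounded $z$ both roots of $1+zm+m^2=0$ are bounded, so this step does not require us to identify $m$.
\item Up to a negligible term, $P$ is an average of terms $G_{ii}Z_i$, where $Z_i$ has mean zero with respect to the $i$th row. In a moment of $P$ we subtract from the factor multiplying $Z_i$ its value after that row has been resampled. One application of H\"older's inequality then gives the final bound on $P$, and we solve the quadratic equation once.
\item For every real $f$, the entries of $(A-z)^{-1}-G$ are at most $\|G\f e\|_\infty^2/(\|G\f e\|^2\im z)$. Hence it is enough to know that the vector $G\f e$ is flat relative to its own norm. This follows from the inequality already used for the off-diagonal entries in step (1).
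\end{enumerate}

The closest earlier work is that of G\"otze, Naumov and Tikhomirov \cite{GNT}, who prove the local law for Wigner matrices with $4+\delta$ moments by the Stein-type method of \cite{GT}. The identity \eqref{Pidentity}, the test function $\bar w|w|^{p-2}$ and the idea of a recursive inequality for $\E|P|^p$ are taken from there. In \cite{GNT} the variable $Z_i$ is split into three parts, and the bound on $P$ depends on separate moment estimates for the diagonal resolvent entries and their imaginary parts. We instead compare $H$ with a matrix of the same law, as in Chatterjee's approach to concentration \cite{Ch}. This leaves two terms to estimate, and the inequality closes in terms of $P$ alone. In step (1), the use of Schur's formula with large deviation bounds follows \cite{ESY,EKYY}. Bounding the resolvent by multiplicative steps in $\im z$ is an idea of Cacciapuoti, Maltsev and Schlein \cite{CMS}, and we use the monotonicity behind it in the form given in \cite{BKY}. What we believe to be new is the resampling form of step (2) and the argument of step (3).

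As far as we know, the proof in \cite{EKYY} has remained the only proof of the full statement. The streamlined treatments of Wigner-type matrices in \cite{EKYYgen,BK} retain the weak law, the expansion in minors and the iteration. The dynamical argument of \cite{SW} gives the weak law for Wigner matrices in the bulk. For sparse matrices, Lee and Schnelli \cite{LS} obtain a finer law at the edge from recursive moment estimates and cumulant expansions, and He, Huang and Wang \cite{HHW} prove an isotropic law; both works assume polynomially large degrees and take the theorem of \cite{EKYY} as an input. The short proof of He, Knowles and Marcozzi \cite{HKM} reaches degrees $C\log N$, with weaker error bounds. Recently Henheik and Knowles \cite{HK} proved an optimal local law in the bulk for Erd\H{o}s--R\'enyi graphs of degree $\gg(\log N)^2$, using a new characteristic flow.

As in \cite{EKYY}, the entrywise law implies that the eigenvectors are completely delocalized. Our estimates also hold far outside $[-2,2]$, so the top eigenvector needs no separate treatment. We do not revisit the further results of \cite{EKYY} on the counting function and on the locations of individual eigenvalues.

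\section{Definitions and results}

Fix a constant $C_0\geq1$. The letter $C$ stands for positive constants that depend only on $C_0$. The same convention applies to the bounds implicit in $O(\cdot)$ and $o(\cdot)$, and we always assume $N\geq N_0(C_0)$. Let $\xi\geq1$ be a parameter, which may depend on $N$, and set
\begin{equation}\label{parameters}
p := (\log N)^{\xi+1},\qquad \varphi := \bigl\lceil(\log N)^{\xi+3}\bigr\rceil .
\end{equation}

\begin{definition}[$H$]\label{defH}
The matrix $H=(h_{ij})$ is real, symmetric and of size $N\times N$. Its entries $(h_{ij})_{i\leq j}$ are independent and satisfy
\begin{equation}\label{moments}
\E h_{ij}=0,\qquad \E h_{ij}^2=\frac1N,\qquad
\E|h_{ij}|^k\leq\frac{C_0^k}{Nq^{k-2}}\quad(k=3,\dots,2\varphi),
\end{equation}
where the sparseness parameter $q$ obeys $\varphi^3\leq q\leq C_0N^{1/2}$.
\end{definition}

\begin{definition}[$A$]
For $f\in\R$ we set $A:=H+f\,\f e\f e^T$.
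\end{definition}

For example, take the Erd\H{o}s--R\'enyi graph with edge probability $q^2/N\leq1/2$, with loops allowed as in \cite{EKYY}, and let $\gamma:=(1-q^2/N)^{-1/2}$. Its adjacency matrix, multiplied by $\gamma/q$, has this form with $f=\gamma q$.

\begin{definition}[High probability]
An event holds \emph{with high probability} if its complement has probability at most $N^C\me^{-p}$.
\end{definition}

This notion is stable under intersections of $N^C$ events, and $N^C\me^{-p}\leq\me^{-(\log N)^\xi}$.

The spectral parameter $z=E+\ii\eta$ ranges over
\[
D:=\{z\in\C : |E|\leq N^{C_0},\ 0<\eta\leq3\},
\]
and we write $\kappa:=\bigl||E|-2\bigr|$. The Stieltjes transform of the semicircle law,
\[
\msc(z):=\frac1{2\pi}\int_{-2}^2\frac{\sqrt{4-x^2}}{x-z}\,\mathrm{d}x,
\]
satisfies $1+z\msc+\msc^2=0$, $\im\msc>0$ and $|\msc|\leq1$. Finally, we put
\[
G:=(H-z)^{-1},\quad m:=\frac1N\tr G,\qquad
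\wt G:=(A-z)^{-1},\quad \wt m:=\frac1N\tr\wt G .
\]

\begin{theorem}[Local semicircle law for $H$]\label{thmH}
Let $H$ be as in Definition \ref{defH}. With high probability we have, for all $z\in D$,
\begin{align}
|m-\msc|&\leq C\varphi^8\biggl(\min\biggl\{\frac1{q^2\sqrt{\kappa+\eta}},\frac1q\biggr\}+\frac1{N\eta}\biggr),\label{averaged}\\
\max_{i,j}|G_{ij}-\delta_{ij}\msc|&\leq C\varphi^8\biggl(\frac1q+\sqrt{\frac{\im\msc}{N\eta}}+\frac1{N\eta}\biggr).\label{entrywise}
\end{align}
\end{theorem}

\begin{theorem}[Local semicircle law for $A$]\label{thmA}
Let $H$ be as in Definition \ref{defH}. With high probability, \eqref{averaged} and \eqref{entrywise} hold with $\wt m$ and $\wt G$ in place of $m$ and $G$, simultaneously for all $z\in D$ and all $f\in\R$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.8 and 2.9 of \cite{EKYY}. There one has $\xi=\frac12A_0(1+o(1))\log\log N$, the moment bounds are assumed up to order $(\log N)^{A_0\log\log N}$, and $q\geq(\log N)^{C_1\xi}$. The conclusion is \eqref{averaged} and \eqref{entrywise} for bounded $E$, with the prefactor $(\log N)^{C_2\xi}$ and outside an event of probability $\me^{-\nu(\log N)^\xi}$. For such $\xi$ and large $N$,
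\[
2\varphi\leq(\log N)^{A_0\log\log N},\qquad \varphi^3\leq(\log N)^{4\xi},\qquad C\varphi^8\leq(\log N)^{9\xi}.
\]
We therefore recover both theorems, with $C_1=4$, $C_2=9$ and $\nu=1$. In addition, we may keep $\xi$ bounded, and we do not need the condition $0\leq f\leq CN^{1/2}$ under which the entrywise law is proved in \cite{EKYY}. We have not tried to optimize the powers of $\varphi$.
\end{remark}

\begin{corollary}[Complete delocalization]\label{deloc}
With high probability, for all $|f|\leq\frac12N^{C_0}$, every $\ell^2$-normalized eigenvector $\f v$ of $A$ satisfies $\|\f v\|_\infty\leq C\varphi^{5/2}N^{-1/2}$.
\end{corollary}

\section{A priori bounds for $H$}\label{secapriori}

Most of the proof takes place in the domain
\[
D_*:=\{z\in D:\eta\geq\eta_*\},\qquad \eta_*:=\varphi^5/N .
\]
Note that $\eta_*\leq q^{5/3}/N=o(1)$. In this section we show that for $z\in D_*$ the entries of $G$ are bounded and close to $\delta_{ij}m$. The function $\msc$ plays no role yet.

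\subsection{Preliminaries}
We write $\f a\cdot\f b:=\sum_ka_kb_k$, without complex conjugation. The Euclidean norm is $\|\cdot\|$, the Hilbert--Schmidt norm is $\|\cdot\|_\HS$, the standard basis is $\bd_1,\dots,\bd_N$, and $\partial$ is the derivative in $z$.

Let $\f h_i$ be the $i$th column of $H$. Let $G^{(i)}$ be the resolvent of $H$ with the $i$th row and column deleted, extended by zeros to an $N\times N$ matrix. It is independent of $\f h_i$. Define
\begin{gather*}
m^{(i)}:=\frac1N\tr G^{(i)},\qquad \Gamma:=\max_{k,l}|G_{kl}|,\qquad \Gamma^{(i)}:=\max_{k,l}|G^{(i)}_{kl}|,\\
Z_i:=\f h_i\cdot G^{(i)}\f h_i-m^{(i)}-h_{ii},\qquad \f w_i:=\bd_i-G^{(i)}\f h_i,\qquad P:=1+zm+m^2 .
\end{gather*}
By \eqref{moments}, the expectation of $Z_i$ with respect to $\f h_i$ vanishes. Schur's formula for the inverse of a block matrix reads
\begin{equation}\label{schur}
\frac1{G_{ii}}=-z-m^{(i)}-Z_i,\qquad G=G^{(i)}+G_{ii}\,\f w_i\f w_i^T .
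\end{equation}
From $G^*G=(G-G^*)/(2\ii\eta)$ we get the Ward identity and two of its consequences,
\begin{equation}\label{ward}
\|G\f v\|^2=\frac{\im(\f v\cdot G\f v)}{\eta}\quad(\f v\in\R^N),\qquad
\frac{\|G\|_\HS^2}{N^2}=\frac{\im m}{N\eta},\qquad
|(G^2)_{kl}|\leq\frac\Gamma\eta .
\end{equation}
The same relations hold for $G^{(i)}$, $m^{(i)}$ and $\Gamma^{(i)}$.

\begin{lemma}\label{lemdet}
For any real symmetric matrix $H$, the function $\eta\mapsto\eta\,\Gamma(E+\ii\eta)$ is nondecreasing, and
\begin{equation}\label{trace}
N(m-m^{(i)})=G_{ii}\bigl(1+\partial m^{(i)}+\partial Z_i\bigr)=\frac{(G^2)_{ii}}{G_{ii}},\qquad
|m-m^{(i)}|\leq\frac1{N\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial G=G^2$, the last bound in \eqref{ward} shows that $\Gamma$ is locally Lipschitz in $\eta$, with $|\partial_\eta\Gamma|\leq\Gamma/\eta$ almost everywhere. This gives the monotonicity. Taking the trace in \eqref{schur}, we find $N(m-m^{(i)})=G_{ii}\,\f w_i\cdot\f w_i$. The two identities follow because $\f w_i\cdot\f w_i=1+\f h_i\cdot(G^{(i)})^2\f h_i$ and $G_{ii}\f w_i=G\bd_i$. The inequality follows from $|(G^2)_{ii}|\leq\|G\bd_i\|^2\leq|G_{ii}|/\eta$.
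\end{proof}

We shall use the following large deviation bounds. They are of the same kind as those in \cite{EKYY}, and a short proof is given in the Appendix.

\begin{lemma}\label{lemlde}
Let $\f x$ be a column of $H$, and let $\f b\in\C^N$ and $B=B^T\in\C^{N\times N}$ be deterministic. Each of the following inequalities fails with probability at most $\me^{-\varphi}$:
\begin{gather*}
|x_k|\leq\frac Cq,\qquad
|\f b\cdot\f x|\leq C\varphi\biggl(\frac{\|\f b\|_\infty}q+\frac{\|\f b\|}{\sqrt N}\biggr),\\
\Bigl|\f x\cdot B\f x-\frac1N\tr B\Bigr|\leq C\varphi^2\biggl(\frac{\max_{k,l}|B_{kl}|}q+\frac{\|B\|_\HS}N\biggr).
\end{gather*}
\end{lemma}

\subsection{Estimates on the event $\Xi(z)$}
Let $V:=\{\bd_1,\dots,\bd_N,\f e\}$ and fix $z\in D_*$. We condition on $G^{(i)}$ and apply Lemma \ref{lemlde} to $\f x=\f h_i$. For $\f b$ we take $\f e$ and $G^{(i)}\f v$ with $\f v\in V$. For $B$ we take $G^{(i)}$ and $\eta(G^{(i)})^2$; both matrices have entries bounded by $\Gamma^{(i)}$ and Hilbert--Schmidt norm bounded by $\|G^{(i)}\|_\HS$. We obtain an event $\Omega(z)$, determined by $H$, with $\P(\Omega(z)^c)\leq CN^2\me^{-\varphi}$, on which
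\begin{gather}
\max_{k,l}|h_{kl}|\leq C/q,\qquad \|H\f e\|\leq C\varphi,\label{Om1}\\
|\f h_i\cdot G^{(i)}\f v|\leq C\varphi\biggl(\frac{\|G^{(i)}\f v\|_\infty}q+\frac{\|G^{(i)}\f v\|}{\sqrt N}\biggr),\label{Om2}\\
|Z_i|+\eta|\partial Z_i|\leq C\varphi^2\biggl(\frac{1+\Gamma^{(i)}}q+\sqrt{\frac{\im m^{(i)}}{N\eta}}\biggr)\label{Om3}
\end{gather}
for all $i$ and all $\f v\in V$. Set
\[
\Xi(z):=\Omega(z)\cap\{\Gamma(z)\leq20\},\qquad
\Psi:=\frac1q+\sqrt{\frac{\im m}{N\eta}}+\frac1{N\eta}.
\]
Since $q\geq\varphi^3$ and $N\eta\geq\varphi^5$, we have $\varphi^2\Psi=o(1)$ on $\Xi(z)$.

\begin{lemma}\label{lembasic}
Let $z\in D_*$. On $\Xi(z)$ we have, for all $i$ and $j$,
\begin{gather}
\Gamma^{(i)}\leq C,\qquad |Z_i|+\eta|\partial Z_i|\leq C\varphi^2\Psi,\label{Zbound}\\
|1+(z+m)G_{ii}|\leq C\varphi^2\Psi,\qquad |G_{ij}-\delta_{ij}m|\leq C\varphi^2\Psi.\label{Gbound}
\end{gather}
Moreover, for $\f v\in V$ the vector $\f u:=G\f v$ satisfies
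\begin{equation}\label{vector}
|u_i|\leq2|G_{ii}||v_i|+C\varphi\biggl(\frac{\|\f u\|_\infty}q+\frac{\|\f u\|}{\sqrt N}\biggr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\f y:=G^{(i)}\f h_i$. By \eqref{Om2} with $\f v=\bd_l$ and by \eqref{ward}, we have $\|\f y\|_\infty\leq o(1)(1+\Gamma^{(i)})$. For $k,l\neq i$, \eqref{schur} gives $G^{(i)}_{kl}=G_{kl}+G_{ki}y_l$. Hence $\Gamma^{(i)}\leq20+o(1)(1+\Gamma^{(i)})$, so that $\Gamma^{(i)}\leq21$ and $\|\f y\|_\infty=o(1)$. Now \eqref{Om3} and $|m-m^{(i)}|\leq(N\eta)^{-1}$ yield \eqref{Zbound}.

The first identity in \eqref{schur} can be written as
\begin{equation}\label{selfcons}
1+(z+m)G_{ii}=G_{ii}(m-m^{(i)})-G_{ii}Z_i .
\end{equation}
This proves the first bound in \eqref{Gbound}. Averaging over $i$ gives $|P|\leq C\varphi^2\Psi$. The second bound for $i=j$ then follows from
\[
m-G_{ii}=m\bigl(1+(z+m)G_{ii}\bigr)-PG_{ii}.
\]

Next, applying the second identity in \eqref{schur} to $\f v$, we get
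\[
u_i=G_{ii}\bigl(v_i-\f h_i\cdot G^{(i)}\f v\bigr),\qquad G^{(i)}\f v=\f u-u_i\f w_i .
\]
Here $\|\f w_i\|_\infty=1$, and $\|\f w_i\|^2=1+\eta^{-1}\im(m^{(i)}+Z_i)\leq C/\eta$ by \eqref{ward}. Thus \eqref{Om2} implies
\[
|u_i|\leq|G_{ii}||v_i|+C\varphi\biggl(\frac{\|\f u\|_\infty}q+\frac{\|\f u\|}{\sqrt N}+\frac{|u_i|}{\sqrt{N\eta}}\biggr).
\]
The last term is $o(1)|u_i|$, and \eqref{vector} follows.

Finally, let $j\neq i$ and take $\f v=\bd_j$ in \eqref{vector}. Then $u_i=G_{ij}$, $v_i=0$ and $\|\f u\|_\infty\leq20$. By \eqref{ward} and the diagonal case,
\[
\frac{\|\f u\|^2}N=\frac{\im G_{jj}}{N\eta}\leq\frac{\im m+C\varphi^2\Psi}{N\eta}\leq C\varphi^2\Psi^2 .
\]
Hence $|G_{ij}|\leq C\varphi^2\Psi$.
\end{proof}

\subsection{Doubling argument: the probability of $\Xi(z)$}

\begin{proposition}\label{propXi}
For $z\in D_*$ we have $\P(\Xi(z)^c)\leq N^3\me^{-\varphi}$.
\end{proposition}

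\begin{proof}
Set $K:=10$ if $|E|\leq4$ and $K:=1$ if $|E|>4$. We claim that on $\Omega(z)$
\begin{equation}\label{improve}
\Gamma(z)\leq2K\quad\Longrightarrow\quad\Gamma(z)\leq K .
\end{equation}
Indeed, if $\Gamma\leq2K$, then Lemma \ref{lembasic} applies and gives $\Gamma\leq|m|+o(1)$ and $|m||z+m|\leq1+o(1)$. If $|E|\leq4$, then $|z|\leq5$, and the second inequality forces $|m|\leq6$. If $|E|>4$, then $|z+m|\geq4-2K=2$, and it forces $|m|\leq\frac12+o(1)$. This proves \eqref{improve}.

Let $z_k:=E+\ii2^k\eta$ for $0\leq k\leq n$, where $n=O(\log N)$ is the largest integer with $2^n\eta\leq3$. Then $\Gamma(z_n)\leq1/\im z_n\leq K$, and $\Gamma(z_{k-1})\leq2\Gamma(z_k)$ by Lemma \ref{lemdet}. On $\bigcap_k\Omega(z_k)$, downward induction using \eqref{improve} gives $\Gamma(z)\leq K$. A union bound concludes the proof.
\end{proof}

\section{Fluctuation averaging by resampling a row}\label{secresample}

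Lemma \ref{lembasic} bounds $P$ by $\Psi$, up to powers of $\varphi$. We now gain a second factor of the same size. Put $s:=z+2m$ and $\ssc:=z+2\msc$. Completing the square gives
\begin{equation}\label{square}
s^2=\ssc^2+4P,\qquad \ssc^2=z^2-4 .
\end{equation}
We introduce a random and a deterministic control parameter,
\[
\Theta:=\frac1{q^2}+\frac{|s|}{N\eta}+\frac1{(N\eta)^2},\qquad
\Delta:=\frac1{q^2}+\frac{|\ssc|}{N\eta}+\frac1{(N\eta)^2}.
\]
Since $\im m\leq\im s\leq|s|$, and $|s|\leq|\ssc|+2|P|^{1/2}$ by \eqref{square}, we have
\begin{equation}\label{control}
\Psi^2\leq3\Theta,\qquad \Theta\leq\Delta+2\sqrt{\Delta|P|}.
\end{equation}

\begin{proposition}\label{propP}
For $z\in D_*$ we have $\|P\|_{L^p}\leq C\varphi^8\Delta$.
\end{proposition}

Fix $z\in D_*$ and an index $i$. Let $H'$ be the symmetric matrix obtained from $H$ by replacing $\f h_i$, and with it the $i$th row, by an independent copy. Quantities defined in terms of $H'$ carry a prime. The matrices $H$ and $H'$ have the same law, and they share $G^{(i)}$ and $m^{(i)}$.

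\begin{lemma}[Effect of resampling]\label{lemresample}
On $\Xi(z)\cap\Xi'(z)$ we have
\[
|G_{ii}-G'_{ii}|\leq C\varphi^2\Psi,\qquad |P-P'|\leq C\varphi^2\Psi\Theta .
\]
\end{lemma}

\begin{proof}
By \eqref{trace} we have $|m-m'|\leq2/(N\eta)$, and so $\Psi'\leq3\Psi$. By \eqref{schur} we have $G_{ii}-G'_{ii}=G_{ii}G'_{ii}(Z_i-Z'_i)$. The first claim thus follows from \eqref{Zbound} for $H$ and $H'$.

Subtracting the identities \eqref{trace} for $H$ and $H'$, we find
\[
N(m-m')=(G_{ii}-G'_{ii})(1+\partial m^{(i)})+G_{ii}\,\partial Z_i-G'_{ii}\,\partial Z'_i .
\]
Here $|1+\partial m^{(i)}|\leq1+\Gamma^{(i)}/\eta\leq C/\eta$ by \eqref{ward}. The first claim and \eqref{Zbound} therefore give $|m-m'|\leq C\varphi^2\Psi/(N\eta)$. Consequently,
\[
|P-P'|=|m-m'|\,|z+m+m'|\leq\frac{C\varphi^2\Psi}{N\eta}\Bigl(|s|+\frac2{N\eta}\Bigr)\leq C\varphi^2\Psi\Theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propP}]
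Write $a:=\|P\|_{L^p}$ and $\theta:=\|\Theta\|_{L^p}$. We average \eqref{selfcons} over $i$ and use \eqref{trace} to get
\begin{equation}\label{Pidentity}
P=\frac1{N^2}\tr G^2-\frac1N\sum_iZ_iG_{ii}.
\end{equation}
By \eqref{ward}, the first term is at most $\im m/(N\eta)\leq\Theta$ in absolute value. Let $F(w):=\bar w|w|^{p-2}$. Multiplying \eqref{Pidentity} by $F(P)$, taking the expectation and using H\"older's inequality, we obtain
\begin{equation}\label{start}
a^p\leq\theta a^{p-1}+\max_i\bigl|\E\,Z_iG_{ii}F(P)\bigr| .
\end{equation}

Fix $i$. The vector $\f h_i$ is independent of $H'$, while $G^{(i)}$ is a function of $H'$. Hence $\E[Z_i\,|\,H']=0$, and
\begin{equation}\label{subtract}
\E\,Z_iG_{ii}F(P)=\E\,Z_i\Bigl[(G_{ii}-G'_{ii})F(P)+G'_{ii}\bigl(F(P)-F(P')\bigr)\Bigr].
\end{equation}
By the mean value inequality, $|F(P)-F(P')|\leq p|P-P'|(|P|^{p-2}+|P'|^{p-2})$. We use \eqref{Zbound}, Lemma \ref{lemresample}, $\Psi^2\leq3\Theta$ and $p\leq\varphi$ to bound the integrand on the right-hand side of \eqref{subtract}, on $\Xi(z)\cap\Xi'(z)$, by
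\[
C\varphi^4\Theta|P|^{p-1}+C\varphi^5\Theta^2\bigl(|P|^{p-2}+|P'|^{p-2}\bigr).
\]
On the complement we use only that all resolvents have norm at most $\eta^{-1}\leq N$. Thus the square bracket in \eqref{subtract} is at most $N^{Cp}$, and $\E|Z_i|^2\leq N^C$. By the Cauchy--Schwarz inequality and Proposition \ref{propXi}, the complement contributes at most $N^{Cp}\me^{-\varphi/2}$. This is less than $\theta^p$, because $\varphi\geq p(\log N)^2$ and $\theta\geq q^{-2}\geq N^{-2}$.

Since $P'$ has the same law as $P$, H\"older's inequality now turns \eqref{start} into
\[
a^p\leq C\varphi^4\theta a^{p-1}+C\varphi^5\theta^2a^{p-2}+\theta^p .
\]
One of the three terms is at least $a^p/3$, so $a\leq C\varphi^4\theta$. By \eqref{control} we have $\theta\leq\Delta+2\sqrt{\Delta a}$. Together these two inequalities give $a\leq C\varphi^8\Delta$.
\end{proof}

\section{Proof of Theorem \ref{thmH}}\label{secH}

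It remains to solve the quadratic equation \eqref{square}. This step is deterministic.

\begin{lemma}[Stability]\label{lemstab}
Let $R\geq1$ and fix $E$. If $|P|\leq R\Delta$ on the segment $\{E+\ii\eta:\eta_*\leq\eta\leq3\}$, then on this segment
\[
|m-\msc|\leq\frac{5R\Delta}{\max\{|\ssc|,\sqrt\Delta\}} .
\]
\end{lemma}

\begin{proof}
Let $z$ lie on the segment, and note that $2(m-\msc)=s-\ssc$. If $|\ssc|^2\leq4R\Delta$, then $|s|^2\leq8R\Delta$ by \eqref{square}. Hence $|s-\ssc|\leq5\sqrt{R\Delta}$. The claim follows, since the denominator is at most $2\sqrt{R\Delta}$.

Suppose now that $|\ssc|^2>4R\Delta$. The function $|\ssc|^2=|z-2||z+2|$ increases with $\eta$, so $\Delta/|\ssc|^2$ decreases. The same inequality therefore holds all the way from $z$ to $E+3\ii$. On this part of the segment \eqref{square} gives $|(s/\ssc)^2-1|<1$, so $\re(s/\ssc)$ does not vanish. At $E+3\ii$ it is positive, since there $|s-\ssc|\leq4/3$ and $|\ssc|\geq\im\ssc\geq3$. By continuity it is positive at $z$. Thus $|s+\ssc|\geq|\ssc|$, and
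\[
|s-\ssc|=\frac{4|P|}{|s+\ssc|}\leq\frac{4R\Delta}{|\ssc|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}]
By Lemma \ref{lembasic}, Propositions \ref{propXi} and \ref{propP} and Markov's inequality, for each $z\in D_*$ we have with high probability
\begin{equation}\label{uniform}
\Gamma\leq C,\qquad \max_{i,j}|G_{ij}-\delta_{ij}m|\leq C\varphi^2\Psi,\qquad |P|\leq C\varphi^8\Delta .
\end{equation}
If $z$ moves within $D_*$ by a distance $t\leq1$, each side of these inequalities changes by at most $N^C\sqrt t$, whatever the value of $H$. The right-hand sides are at least $N^{-2}$. A union bound over a net of $N^C$ points thus shows that, with high probability and with a larger $C$, \eqref{uniform} holds for all $z\in D_*$ at once. We work on this event.

Let $z\in D_*$. Lemma \ref{lemstab} and the bound $\sqrt\Delta\geq\max\{q^{-1},(N\eta)^{-1}\}$ give
\[
|m-\msc|\leq C\varphi^8\biggl(\min\biggl\{\frac1{q^2|\ssc|},\frac1q\biggr\}+\frac1{N\eta}\biggr).
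\]
Since $|\ssc|^2=|z-2||z+2|\geq2\sqrt{\kappa^2+\eta^2}\geq\kappa+\eta$, this proves \eqref{averaged}.

Denote by $\Psc$ the expression in parentheses in \eqref{entrywise}. By \eqref{averaged} we have $|m-\msc|\leq C\varphi^8\Psc$, and hence
\[
\Psi\leq\Psc+\sqrt{\frac{|m-\msc|}{N\eta}}\leq C\varphi^4\Psc .
\]
Now \eqref{entrywise} follows from the second bound in \eqref{uniform}.

Finally, let $z\in D$ with $\eta<\eta_*$. By Lemma \ref{lemdet},
\begin{equation}\label{smalleta}
\Gamma(z)\leq\frac{\eta_*}\eta\,\Gamma(E+\ii\eta_*)\leq\frac{C\varphi^5}{N\eta}.
\end{equation}
As $|m|\leq\Gamma$ and $|\msc|\leq1\leq\varphi^5/(N\eta)$, both \eqref{averaged} and \eqref{entrywise} hold in this case too.
\end{proof}

\section{Control of $\wt G$: proofs of Theorem \ref{thmA} and Corollary \ref{deloc}}\label{secA}

We compare $\wt G$ with $G$ directly. No further probabilistic estimate is needed.

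\begin{lemma}\label{lemrankone}
Let $z\in D_*$. On $\Xi(z)$ we have
\begin{equation}\label{rankone}
\sup_{f\in\R}\,\max_{i,j}|\wt G_{ij}-G_{ij}|\leq\frac{C\varphi^2}{N\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\f u:=G\f e$. For $f\neq0$ the Sherman--Morrison formula reads
\[
\wt G=G-\frac{\f u\f u^T}{f^{-1}+\f e\cdot G\f e}.
\]
By \eqref{ward}, the denominator has imaginary part $\eta\|\f u\|^2$. Hence the left-hand side of \eqref{rankone} is at most $\|\f u\|_\infty^2/(\eta\|\f u\|^2)$, and it suffices to prove that
\begin{equation}\label{flat}
\|\f u\|_\infty\leq\frac{C\varphi}{\sqrt N}\,\|\f u\| .
\end{equation}
Take $\f v=\f e$ in \eqref{vector} and maximize over $i$. Since $\varphi/q=o(1)$, we get
\[
\|\f u\|_\infty\leq\frac C{\sqrt N}\Bigl(\max_i|G_{ii}|+\varphi\|\f u\|\Bigr).
\]
By \eqref{Om1} we have $1=\f e\cdot(H-z)\f u\leq(C\varphi+|z|)\|\f u\|$. By \eqref{Gbound} and $\Gamma\leq20$ we have $(1+|z|)|G_{ii}|\leq C$. Therefore
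\[
|G_{ii}|\leq|G_{ii}|(C\varphi+|z|)\|\f u\|\leq C\varphi\|\f u\|,
\]
and \eqref{flat} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
On $D_*$ the entries of $\wt G$ are $N^2$-Lipschitz in $z$, for every $f$. By Proposition \ref{propXi} and the net argument of Section \ref{secH}, with high probability both \eqref{uniform} and \eqref{rankone} hold for all $z\in D_*$. The bound \eqref{rankone} also controls $|\wt m-m|$, and it is smaller than the right-hand sides of \eqref{averaged} and \eqref{entrywise}. So the claim for $z\in D_*$ follows from Theorem \ref{thmH}. On the same event,
\begin{equation}\label{Abounded}
\max_{i,j}|\wt G_{ij}(z)|\leq C\qquad(z\in D_*,\ f\in\R).
\end{equation}
Lemma \ref{lemdet} applies to $A$ as well, so the range $\eta<\eta_*$ is covered as in \eqref{smalleta}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{deloc}]
With high probability \eqref{Abounded} holds and, by \eqref{Om1}, $\|H\|\leq CN/q\leq N/2$. The eigenvalue $\mu$ belonging to $\f v$ then satisfies $|\mu|\leq\|H\|+|f|\leq N^{C_0}$, so that $\mu+\ii\eta_*\in D_*$. By the spectral theorem,
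\[
|v_i|^2\leq\eta_*\im\wt G_{ii}(\mu+\ii\eta_*)\leq\frac{C\varphi^5}N.\qedhere
\]
\end{proof}

\appendix
\section{Moment estimates: proof of Lemma \ref{lemlde}}

We use Rosenthal's inequality for martingales, due to Burkholder \cite{Bu}, with the dependence on the exponent given by Hitczenko \cite{Hi}. It states that there is a universal constant $C$ such that, for every $r\geq2$ and every martingale difference sequence $d_1,\dots,d_N$ with respect to a filtration $(\mathcal F_k)$,
\begin{equation}\label{rosenthal}
\Bigl\|\sum_kd_k\Bigr\|_{L^r}\leq Cr\biggl(\Bigl\|\sum_k\E\bigl[|d_k|^2\,\big|\,\mathcal F_{k-1}\bigr]\Bigr\|_{L^{r/2}}^{1/2}+\Bigl(\sum_k\|d_k\|_{L^r}^r\Bigr)^{1/r}\biggr).
\end{equation}
The complex case follows from the real one by taking real and imaginary parts. We choose $r:=\varphi$ and $\mathcal F_k:=\sigma(x_1,\dots,x_k)$. Since $\varphi\geq\log N$, the last term in the parentheses is at most $\me\max_k\|d_k\|_{L^\varphi}$.

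\begin{proof}[Proof of Lemma \ref{lemlde}]
By Markov's inequality, it suffices to bound the $L^\varphi$-norm of each left-hand side by the corresponding right-hand side. From \eqref{moments} and $q^2\leq C_0^2N$ we get $\|x_k\|_{L^{2\varphi}}\leq C/q$, which gives the first bound.

Let $Y_k$ be $\mathcal F_{k-1}$-measurable. Then \eqref{rosenthal} for $d_k=Y_kx_k$ and the triangle inequality in $L^{\varphi/2}$ yield
\begin{equation}\label{transform}
\Bigl\|\sum_kY_kx_k\Bigr\|_{L^\varphi}\leq C\varphi\biggl(\Bigl(\frac1N\sum_k\|Y_k\|_{L^\varphi}^2\Bigr)^{1/2}+\frac1q\max_k\|Y_k\|_{L^\varphi}\biggr).
\end{equation}
The choice $Y_k=b_k$ gives the second bound.

For the third, let $M:=\max_{k,l}|B_{kl}|$ and write
\[
\f x\cdot B\f x-\frac1N\tr B=\sum_kB_{kk}\Bigl(x_k^2-\frac1N\Bigr)+\sum_kY_kx_k,\qquad Y_k:=2\sum_{l<k}B_{kl}x_l .
\]
The terms of the first sum are independent and centred. Their variances are at most $CM^2/(Nq^2)$ and their $L^\varphi$-norms are at most $CM/q^2$. By \eqref{rosenthal}, this sum has norm at most $C\varphi M/q$. For the second sum, the linear bound just proved gives
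\[
\|Y_k\|_{L^\varphi}\leq C\varphi\Bigl(\frac Mq+\beta_k\Bigr),\qquad \beta_k:=\Bigl(\frac1N\sum_l|B_{kl}|^2\Bigr)^{1/2}\leq M .
\]
Since $N^{-1}\sum_k\beta_k^2=N^{-2}\|B\|_\HS^2$, \eqref{transform} bounds the norm of the second sum by $C\varphi^2(M/q+\|B\|_\HS/N)$.
\end{proof}

\end{document}
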